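\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of the Bohnenblust--Hille inequality]{A short proof of the
hypercontractive\\ Bohnenblust--Hille inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homogeneous polynomials, Bohnenblust--Hille inequality,
arithmetic--geometric mean inequality}
\subjclass[2020]{32A05, 43A46}

\begin{abstract}
Defant, Frerick, Ortega-Cerd\`a, Ouna\"{\i}es, and Seip showed that the constant
in the Bohnenblust--Hille inequality for $m$-homogeneous polynomials grows at
most exponentially with $m$. We give a self-contained proof of about one page,
with a constant smaller than theirs in every degree. Multilinear forms,
polarization, and mixed-norm inequalities are not used. In their place, one
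application of the arithmetic--geometric mean inequality bounds the
$\ell^{\frac{2m}{m+1}}$-norm of the coefficients by the sum of the $L^2$-norms
of the partial derivatives, with the best possible constant.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1931, H.~Bohnenblust and E.~Hille \cite{BH} settled Bohr's absolute
convergence problem for Dirichlet series by extending Littlewood's
$4/3$-inequality to higher degrees. They found that every $m$-homogeneous
polynomial $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$ satisfies
\begin{equation}\label{bh}
\Bigl(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Bigr)^{\frac{m+1}{2m}}
\le D_m\|P\|_\infty ,
\end{equation}
where $\|P\|_\infty$ is the supremum of $|P|$ on the unit polydisc $\D^n$ and
$D_m$ does not depend on $n$. From now on, $D_m$ denotes the least such
constant.

The known bounds for $D_m$ were superexponential until A.~Defant, L.~Frerick,
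J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, and K.~Seip \cite[Theorem~1]{DFOOS} proved
that
\begin{equation}\label{dfoos}
D_m\le\Bigl(1+\frac1{m-1}\Bigr)^{m-1}\sqrt m\,(\sqrt2)^{m-1},\qquad m\ge2 .
\end{equation}
This led them to the order of the Bohr radius of $\D^n$ and to an asymptotic
formula for the Sidon constant of Dirichlet polynomials. Their proof passes from
$P$ to its symmetric $m$-linear form, keeps track of how often each coefficient
is repeated in that form, and quotes three results: a mixed-norm inequality of
R.~Blei \cite{Blei}, a polarization estimate of L.~A.~Harris \cite{Harris}, and
an $L^1$--$L^2$ inequality of F.~Bayart \cite{Bayart}.

Later work has reached smaller bounds for large $m$ by more elaborate means.
F.~Bayart, D.~Pellegrino, and J.~Seoane-Sep\'ulveda \cite{BPS} obtained
subexponential growth from more general forms of the same three results and the
multilinear version of \eqref{bh}. Recently, D.~Pellegrino and E.~Teixeira
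\cite{PT1} obtained polynomial growth by combining inequalities of Blei and
Weissler with random colorings of the variables and a weighted bootstrap.

Our aim is a proof of \eqref{dfoos} that works with $P$ alone and quotes nothing
beyond a first course in analysis. It gives slightly more.

\begin{theorem}\label{main}
Let $m\ge2$ and $n\ge1$. Every $m$-homogeneous polynomial
$P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$ satisfies
\[
\Bigl(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Bigr)^{\frac{m+1}{2m}}
\le\Bigl(1+\frac1{m-1}\Bigr)^{m-1}\Bigl(\frac{m^m}{m!}\Bigr)^{\frac1{2m}}
(\sqrt2)^{m-1}\,\|P\|_\infty .
\]
\end{theorem}

The factor $(m^m/m!)^{1/(2m)}$ is smaller than both $\sqrt m$ and $\sqrt e$.
Hence Theorem~\ref{main} contains \eqref{dfoos}, and it shows that
$D_m\le e^{3/2}(\sqrt2)^{m-1}$.

The simplification lies in Lemma~\ref{means} below. With a larger constant, this
lemma is implicit in \cite{DFOOS}, where it comes from Blei's inequality applied
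to the multilinear form. We prove it one coefficient at a time, by the
arithmetic--geometric mean inequality. Once this is done, the multilinear form
has no further role.

The other two steps are known, and we prove them in full so that the whole
argument is on the page. Lemma~\ref{dilation} is Bayart's inequality, and its
proof is that of H.~Helson \cite{Helson}, based on a one-variable argument of
T.~Carleman \cite{Carleman} (see also \cite{Vukotic}). That Cauchy's estimate
can stand in for Harris's is noted in \cite[footnote~1]{NPT}. The closest
earlier work known to us is \cite[Lemmas~3.1 and~3.2]{PT2}. There Pellegrino and
Teixeira bound the same sum of norms of derivatives, using the inequalities of
Bernstein and Bayart, and compare it with coefficient norms by an entropy
computation. They do so in order to deduce Hardy--Littlewood inequalities from
\eqref{bh}, which they take as known.

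Lemma~\ref{dilation} serves only to produce the number $\sqrt2$. To illustrate
this, we show in Section~\ref{last} that the same use of the means, together
with a fourth moment computation, recovers the theorem of \cite{BPS}.

\begin{theorem}\label{sub}
There is an absolute constant $C$ such that
$D_m\le\exp\bigl(C\sqrt{m\log m}\bigr)$ for all $m\ge2$.
\end{theorem}

The proof of Theorem~\ref{main} is contained in Sections~\ref{prelim}
and~\ref{proofmain} and does not depend on Section~\ref{last}.

\section{Preliminaries on derivatives}\label{prelim}

We write $\|\cdot\|_p$ for the $L^p$-norm with respect to normalized Lebesgue
measure $\mu^n$ on the torus $\T^n$. We also put
$\partial_j=\partial/\partial z_j$ and $\alpha!=\alpha_1!\cdots\alpha_n!$.

Let $P$ be $m$-homogeneous with $m\ge2$. Given $z\in\T^n$, choose $w\in\T^n$
such that $w_j\,\partial_jP(z)=|\partial_jP(z)|$ for all $j$. By homogeneity,
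$|P(z+\zeta w)|\le(1+|\zeta|)^m\|P\|_\infty$ for $\zeta\in\C$. Cauchy's estimate
on the circle $|\zeta|=1/(m-1)$ therefore gives
\begin{equation}\label{cauchy}
\sum_{j=1}^n|\partial_jP(z)|=\frac{d}{d\zeta}P(z+\zeta w)\Big|_{\zeta=0}
\le m\Bigl(1+\frac1{m-1}\Bigr)^{m-1}\|P\|_\infty .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We use two lemmas. The first is the main step.

\begin{lemma}\label{means}
If $m\ge2$ and $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$, then
\[
\Bigl(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Bigr)^{\frac{m+1}{2m}}
\le\Bigl(\frac{m^m}{m!}\Bigr)^{\frac1{2m}}\,
\frac1m\sum_{j=1}^n\|\partial_jP\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $P\ne0$ and discard the variables on which $P$ does not
depend. Then the numbers
\[
t_j=\|\partial_jP\|_2=\Bigl(\sum_{|\alpha|=m}\alpha_j^2|a_\alpha|^2\Bigr)^{\frac12}
\]
are positive. Set $S=t_1+\dots+t_n$, and scale $P$ so that $S^{m-1}=(m-1)!$.

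Fix $\alpha$ and consider the following $m+1$ numbers: $t^\alpha/\alpha!$ taken
once, and $\alpha_j|a_\alpha|^2/t_j$ taken $\alpha_j$ times for each $j$. Their
product is at least $|a_\alpha|^{2m}$, because $\alpha_j^{\alpha_j}\ge\alpha_j!$.
By the arithmetic--geometric mean inequality,
\[
|a_\alpha|^{\frac{2m}{m+1}}\le\frac1{m+1}
\Bigl(\frac{t^\alpha}{\alpha!}+\sum_{j=1}^n\frac{\alpha_j^2|a_\alpha|^2}{t_j}\Bigr).
\]
Summing over $\alpha$ and using the multinomial theorem, we get
\[
\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}
\le\frac1{m+1}\Bigl(\frac{S^m}{m!}+S\Bigr)=\frac Sm .
\]
Since $(S/m)^{m-1}=m!/m^m$, raising this to the power
$\frac{m+1}{2m}=1-\frac{m-1}{2m}$ gives the lemma.
\end{proof}

\begin{lemma}\label{dilation}
Let $r=1/\sqrt2$. Then $\|f(r\,\cdot)\|_2\le\|f\|_1$ for every polynomial $f$ on
$\C^n$.
\end{lemma}

\begin{proof}
Suppose first that $n=1$ and $f\ne0$. Replacing a factor $z-\lambda$ of $f$ with
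$|\lambda|<1$ by $1-\bar\lambda z$ preserves $|f|$ on $\T$ and does not decrease
it in $\D$. So we may assume that $f$ has no zeros in $\D$, and write
$f(z)=\bigl(\sum_k b_kz^k\bigr)^2$ there. Parseval's identity gives
$\sum_k|b_k|^2=\lim_{\rho\uparrow1}\|f(\rho\,\cdot)\|_1=\|f\|_1$. By the
Cauchy--Schwarz inequality and the fact that $k+1\le2^k$,
\[
\|f(r\,\cdot)\|_2^2=\sum_{k=0}^\infty2^{-k}\Bigl|\sum_{i=0}^kb_ib_{k-i}\Bigr|^2
\le\sum_{k=0}^\infty\sum_{i=0}^k|b_i|^2|b_{k-i}|^2=\|f\|_1^2 .
\]
For $n>1$, let $x$ range over $\T$ and $y$ over $\T^{n-1}$. Induction on $n$,
Minkowski's integral inequality, and the case $n=1$ give, in this order,
\[
\|f(r\,\cdot)\|_2
\le\bigl\|\,\|f(rx,y)\|_{L^1_y}\bigr\|_{L^2_x}
\le\bigl\|\,\|f(rx,y)\|_{L^2_x}\bigr\|_{L^1_y}
\le\|f\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $\partial_jP$ is $(m-1)$-homogeneous, so Lemma~\ref{dilation} and
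\eqref{cauchy} yield
\[
\frac1m\sum_{j=1}^n\|\partial_jP\|_2
\le\frac{(\sqrt2)^{m-1}}m\int_{\T^n}\sum_{j=1}^n|\partial_jP|\,d\mu^n
\le(\sqrt2)^{m-1}\Bigl(1+\frac1{m-1}\Bigr)^{m-1}\|P\|_\infty .
\]
Inserting this into Lemma~\ref{means} proves the theorem.
\end{proof}

We remark that the constant in Lemma~\ref{means} cannot be lowered for any $m$.
If $P$ is the $m$th elementary symmetric polynomial in $n$ variables, then the
left-hand side is $\binom nm^{(m+1)/(2m)}$ and
$\sum_j\|\partial_jP\|_2=n\binom{n-1}{m-1}^{1/2}$. The quotient of the two sides
thus tends to $1$ as $n\to\infty$.

\section{Proof of Theorem~\ref{sub}}\label{last}

As in \cite{BPS}, we reduce from degree $m$ to a lower degree $k$. Set
$q_k=2k/(k+1)$. For a nonzero polynomial
$P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ and $1\le k\le m$, put
\[
P_\beta=\frac{\partial^\beta P}{\beta!},\qquad s_\beta=\|P_\beta\|_2,\qquad
N_k=\Bigl(\sum_{|\beta|=k}s_\beta^{q_k}\Bigr)^{\frac1{q_k}} .
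\]
Note that $\sum_{\alpha\ge\beta}|a_\alpha|^2\le s_\beta^2$ by Parseval's
identity.

\begin{lemma}\label{blocks}
If $m=k_1+\dots+k_\ell$ with positive integers $k_i$, then
$\bigl(\sum_\alpha|a_\alpha|^{q_m}\bigr)^{1/q_m}\le\max_iN_{k_i}$.
\end{lemma}

\begin{proof}
Scale $P$ so that the maximum is $1$. For each $\alpha$ with $a_\alpha\ne0$, fix
multi-indices $\beta^1,\dots,\beta^\ell$ with sum $\alpha$ and $|\beta^i|=k_i$;
then $s_{\beta^i}>0$. Since $k(q_k-2)=-q_k$, the arithmetic--geometric mean
inequality gives
\[
(m+1)\,|a_\alpha|^{q_m}\le\prod_{i=1}^\ell s_{\beta^i}^{q_{k_i}}
+\sum_{i=1}^\ell k_i\,|a_\alpha|^2s_{\beta^i}^{q_{k_i}-2}.
\]
Now sum over $\alpha$. The products contribute at most
$\prod_iN_{k_i}^{q_{k_i}}\le1$, because the $\beta^i$ determine $\alpha$.
Grouping the $\alpha$ according to the value of $\beta^i$, we see that the $i$th
term of the last sum contributes at most $k_iN_{k_i}^{q_{k_i}}\le k_i$. Hence
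$\sum_\alpha|a_\alpha|^{q_m}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
We begin with the classical fourth moment argument. If $Q$ is homogeneous of
degree $d\le m$, then the coefficient of $z^\gamma$ in $Q^2$ is a sum of at most
$\prod_j(\gamma_j+1)\le4^m$ products of coefficients of $Q$. The Cauchy--Schwarz
inequality therefore gives $\|Q\|_4^4\le4^m\|Q\|_2^4$. Together with H\"older's
inequality $\|Q\|_2^{k+2}\le\|Q\|_4^2\|Q\|_{q_k}^k$, this shows that
\begin{equation}\label{fourth}
\|Q\|_2\le2^{m/k}\|Q\|_{q_k}.
\end{equation}

For $z\in\T^n$ and $w\in\D^n$, the coefficient of $\zeta^k$ in $P(z+\zeta w)$ is
$\sum_{|\beta|=k}P_\beta(z)w^\beta$. By Cauchy's estimate on $|\zeta|=k/m$, its
modulus is at most $(em/k)^k\|P\|_\infty$. Regarding it as a $k$-homogeneous
polynomial in $w$, we obtain
\[
\sum_{|\beta|=k}|P_\beta(z)|^{q_k}\le\bigl((em/k)^kD_k\|P\|_\infty\bigr)^{q_k}.
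\]
We integrate over $z$, apply \eqref{fourth} to each $P_\beta$, and use
Lemma~\ref{blocks}. The outcome is that
\begin{equation}\label{recursion}
D_m\le\max_i\,2^{m/k_i}(em/k_i)^{k_i}D_{k_i}
\qquad\text{whenever } m=k_1+\dots+k_\ell .
\end{equation}

Since $D_1=1$, the choice $k_1=\dots=k_m=1$ gives $D_m\le em\,2^m\le(2e)^m$ for
all $m$. Finally, for $m\ge2$, let $k=\lfloor\sqrt{m/\log m}\rfloor\ge1$ and
write $m$ as a sum of integers $k_i$ with $k\le k_i<2k$. Then \eqref{recursion}
and the bound just obtained give $D_m\le2^{m/k}(2e^2m)^{2k}$, which is at most
$\exp(C\sqrt{m\log m})$.
\end{proof}

\end{document}
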